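\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{{\rm SL}_2}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tM}{\tilde{\mathcal{M}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Top}{top}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{A Wronskian Proof of the Riemann--Hilbert Isomorphism\\
for ${\rm PIII(D_6)}$ and ${\rm PIII(D_7)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The extended Riemann--Hilbert map for ${\rm PIII(D_6)}$ and ${\rm PIII(D_7)}$ is an
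analytic isomorphism for all parameters. This theorem of van der Put and Top is derived
from one linear integral equation and a Wronskian of degree at most one. The same
argument covers both equations and the reducible cases.
\end{abstract}

\section{Introduction}

We give a short proof of the main theorem of van der Put and Top~\cite{PT}. It concerns
the families $(1,-,1)$ and $(1,-,1/2)$ of rank two connections, which belong to
${\rm PIII(D_6)}$ and ${\rm PIII(D_7)}$. The theorem says that the extended
Riemann--Hilbert map ${\rm RH}^+\colon\tM\to\cR\times\tilde T$ is an analytic isomorphism
for every value of the parameters (Theorem~\ref{main}). We also deduce the Painlev\'e
property and the description of the Okamoto--Painlev\'e space (Theorem~\ref{okamoto}).

In~\cite{PT} the bijectivity comes from the general correspondence between differential
modules over $\C(z)$ and monodromy data~\cite{PS}, which rests on the analytic
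classification of irregular singularities and on GAGA. One then chooses invariant lattices,
finds the splitting type of the resulting bundle, and treats the reducible modules case by
case. None of these steps occurs below.

The {\it outline} of our proof is this. Given monodromy data, we look for a single row $f$
of the fundamental matrix. That is a linear problem of index one, so it has a solution
$f\neq0$ for all data and all $t$. By Liouville's theorem the Wronskian of the two entries
of $f$ is a polynomial $c_0+c_1z$. It can vanish identically only if $f$ is an explicit
exponential times a polynomial, and the sign of one exponent decides whether such an $f$
exists. If the Wronskian is nonzero, it has no multiple zero, and this forces the existence
of the other row. The zero $q=-c_0/c_1$ is the Painlev\'e transcendent.

From the theory of irregular singularities we take only the classical existence of
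sectorial solutions of a {\it given} equation, which is needed to define Stokes matrices at
all. It is stated in Section~\ref{direct}. The other tools are textbook function theory and
the invariance of the Fredholm index under compact perturbations.
Section~\ref{families} defines the two spaces and the map, Section~\ref{inverse} contains
the proof, and Section~\ref{iso} derives the two Painlev\'e equations by hand. Earlier work
is discussed after Theorem~\ref{main}.

\section{The families $(1,-,1)$ and $(1,-,1/2)$}\label{families}

\subsection{The local models}

Put $\nu=2$ for ${\rm D_6}$, with parameters $\theta_0,\theta_\infty\in\C$, and $\nu=1$ for
${\rm D_7}$, with parameter $\theta=\theta_0-1\in\C$. We write $z=e^x$,
$z^\lambda=e^{\lambda x}$ and $t=e^{\tilde t}$ with $\tilde t\in\tilde T=\C$. A prime means
$\frac{d}{dx}=z\frac{d}{dz}$ and a dot means $\frac{d}{d\tilde t}$. Functions of $x$ with
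period $2\pi i$ are regarded as functions of $z\in\C^*$. The $E_{ij}$ are the $2\times2$
matrix units, $H=E_{11}-E_{22}$ and $J=E_{12}+E_{21}$.

To each point $p\in\{0,\infty\}$ we attach the following data. The index $p$ is often omitted.
\begin{center}\small
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$p$&$\xi$&$\phi$&$N$&$\gamma$&$m$&$d_j$, $j\in\Z$\\ \hline
$0$&$-\frac{t}{2z}$&$\xi+\frac{\theta_0-1}{2}x$&$z^{1/2}I$&$e^{\pi i\theta_0H}$&$2$&
$\im\tilde t+j\pi$\\ \hline
$\infty$, ${\rm D_6}$&$\frac{tz}{2}$&$\xi+\frac{\theta_\infty}{2}x$&$I$&
$e^{\pi i\theta_\infty H}$&$2$&$-\im\tilde t+(j+1)\pi$\\ \hline
$\infty$, ${\rm D_7}$&$2z^{1/2}$&$\xi$&
$\frac{z^{H/4}}{\sqrt{-2}}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$&
$iJ$&$1$&$2(j+1)\pi$\\ \hline
\end{tabular}
\end{center}
The last row is called the ramified case. The {\it model} at $p$ is $F=Ne^{\phi H}$. One has
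$F(x+2\pi i)=F(x)\gamma$, $\det F_0=z$ and $\det F_\infty=1$. In the three cases
$B:=F'F^{-1}$ equals
\[
\diag(\omega,1-\omega)\ \text{ with }\ \omega=\frac{tz^{-1}+\theta_0}{2},\qquad
\frac{tz+\theta_\infty}{2}H,\qquad
\begin{pmatrix}\frac14&z\\1&-\frac14\end{pmatrix}.
\]

On the line $\im x=d_j$ the function $\xi$ is real, with sign $(-1)^{j+1}$. It maps the
strip between two consecutive lines conformally onto the upper or the lower half-plane. Put
\[
\Omega_j=\{x\mid d_{j-1}-1<\im x<d_j+1\},\qquad\text{so that}\qquad
\Omega_j+2\pi i=\Omega_{j+m}.
\]
Limits and estimates in a strip always refer to $z\to p$, uniformly in $\im x$. {\it Rapidly
decreasing} means decreasing faster than every power of $|z|$. In each strip $N^{\pm1}$ and
$e^{\pm(\phi-\xi)}$ are bounded by a power of $|\xi|$.

Let $\cS_j=I+\C E_{12}$ for even $j$ and $\cS_j=I+\C E_{21}$ for odd $j$. By the sign of $\xi$,
\begin{equation}\label{decay}
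F(S-I)F^{-1}\ \text{ is rapidly decreasing in }\ \Omega_j\cap\Omega_{j+1}\
\text{ for }\ S\in\cS_j.
\end{equation}
Conversely, if $S\in\SL$ and $FSF^{-1}\to I$ in this strip, then $S\in\cS_j$. Indeed
$\tr S=2$, and the entry of $S$ that is multiplied by the growing exponential must vanish.

\subsection{The monodromy space $\cR$}

Let $\cT$ be the variety of the tuples $\rho$ consisting of Stokes matrices $S^p_j\in\cS_j$
($p=0,\infty$ and $0\le j<m_p$) and a link $L\in\SL$, subject to
\[
\Top_\infty L=L\Top_0,\qquad\text{where}\qquad \Top_p=\gamma_pS^p_{m_p-1}\cdots S^p_0.
\]
Put $M=\Top_0$. Define $S_j$ and $L_j$ for all $j\in\Z$ by
$S_{j+m}=\gamma^{-1}S_j\gamma$, $L^0_0=I$, $L^\infty_0=L$ and $L_{j+1}=S_jL_j$. Then
$S_j\in\cS_j$, and at both points
\begin{equation}\label{period}
\gamma L_{j+m}=L_jM.
\end{equation}
Let $\Gamma_p$ be $\{\pm I\}$ in the ramified case and the diagonal torus of $\SL$ otherwise.
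An element $(T_0,T_\infty)$ of $\Gamma=\Gamma_0\times\Gamma_\infty$ acts on $\cT$ by
$S^p_j\mapsto T_p^{-1}S^p_jT_p$ and $L\mapsto T_\infty^{-1}LT_0$.

A {\it reduction} of $\rho$ is a row vector $\ell$ such that, for both $p$, the row
$\ell(L^p_j)^{-1}$ is independent of $j$, has exactly one nonzero entry, and is a left
eigenvector of $\gamma_p$. The last condition is automatic for ${\rm D_6}$ and excludes
reductions for ${\rm D_7}$. Put $\epsilon_p=1$ if the nonzero entry is the first one and
$\epsilon_p=-1$ otherwise. By~\eqref{period}, $\ell M=e^{\pi i\epsilon_p\theta_p}\ell$ for
both $p$. Hence
\[
k(\ell)=\tfrac12\big(1+\epsilon_0(\theta_0-1)-\epsilon_\infty\theta_\infty\big)
\]
is an integer. We call $\rho$ {\it stable} if $k(\ell)\ge1$ for every reduction $\ell$.
Having a reduction with given signs is a closed condition, so the stable tuples form an open
set $\cT^s$. Define $\cR=\cT^s/\Gamma$.

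For ${\rm D_6}$, call $\rho$ {\it split} if all $S^p_j=I$ and $L$ is diagonal or
antidiagonal. A split tuple has two reductions with opposite signs. Their integers $k$ add
up to $1$, so the tuple is not stable.

\begin{Lemma}\label{Rsmooth}
$\cR$ is a smooth surface, and $\cT^s\to\cR$ is a Zariski locally trivial principal bundle
for the $\nu$-dimensional torus $\bar\Gamma=\Gamma/\{\pm(I,I)\}$.
\end{Lemma}

\begin{proof}
A matrix in $\SL$ has the form $\gamma_0S^0_1S^0_0$, in a unique way, precisely when its
upper left entry is $e^{\pi i\theta_0}$. Thus $\cT$ is the hypersurface
$\tr(\Pi\Top_\infty)=e^{\pi i\theta_0}$ in $\SL\times\C^\nu$, where $\Pi=LE_{11}L^{-1}$.

Suppose that the differential of this equation vanishes at $\rho\in\cT$. Varying $L$ shows
that the projection $\Pi$ commutes with $\Top_\infty$, and so
$\Pi\Top_\infty=e^{\pi i\theta_0}\Pi$. Varying $S^\infty_0$ now gives $\Pi_{21}=0$.
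Therefore the first basis vector is an eigenvector of $\Pi$ and of $\Top_\infty$, which is
false for ${\rm D_7}$. For ${\rm D_6}$, varying $S_1^\infty$ gives $\Pi_{12}=0$ as well. Then
$\Pi$, $\Top_\infty$ and $\Top_0$ are diagonal and $\rho$ is split. Thus $\cT^s$ is smooth of
dimension $\nu+2$.

If $(T_0,T_\infty)\neq\pm(I,I)$ fixes $\rho$, then $T_0$ and $T_\infty=LT_0L^{-1}$ are
diagonal and not scalar, and again $\rho$ is split. So $\bar\Gamma$ acts freely on $\cT^s$.
It multiplies the matrix entries by characters. By freeness, the characters of the entries
that are nonzero at $\rho$ generate the character group. Laurent monomials in these entries
therefore give an equivariant map from an invariant neighbourhood of $\rho$ to $\bar\Gamma$.
The neighbourhood is the product of $\bar\Gamma$ and a fibre of this map, and the fibre is a
chart of $\cR$.
\end{proof}

\subsection{The moduli space $\tM$}

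Put $D_0=\diag(z^{-1},1)$ and $D_\infty=I$. We consider equations $Y'+AY=0$, where
$A=\left(\begin{smallmatrix}a&b\\c&-a\end{smallmatrix}\right)$ is holomorphic on $\C^*$ and
$c\neq0$. For both $p$, the matrix $A_p=D_p^{-1}AD_p+D_p^{-1}D_p'$ has to satisfy:
\begin{equation}\label{type}
A_p\ \text{ has at most a simple pole at }p,\qquad
\det A_p-\det B_p\ \text{ is holomorphic at }p.
\end{equation}
Explicitly, $a=\sum_{i=-1}^1a_iz^i$, $b=\sum_{i=-2}^1b_iz^i$, $c=c_0+c_1z$ and
\begin{equation}\label{four}
\begin{aligned}
a_{-1}^2+b_{-2}c_0&=P_{-2},&\qquad (2a_0-1)a_{-1}+b_{-2}c_1+b_{-1}c_0&=P_{-1},\\
a_1^2+b_1c_1&=P_2,& 2a_0a_1+b_0c_1+b_1c_0&=P_1,
\end{aligned}
\end{equation}
where
\[
P(z)=\sum P_iz^i=\frac{t^2}{4z^2}+\frac{t(\theta_0-1)}{2z}+
\begin{cases}\frac12t\theta_\infty z+\frac14t^2z^2&\text{for }{\rm D_6},\\
z&\text{for }{\rm D_7}.\end{cases}
\]
The space $\tM$ consists of the pairs $(A,\tilde t)$ modulo the gauge transformations
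\begin{equation}\label{gauge}
Y\mapsto UY,\qquad U=\begin{pmatrix}\lambda&\mu_0+\mu_1z^{-1}\\0&\lambda^{-1}\end{pmatrix},
\qquad\lambda\in\C^*,\quad\mu_0,\mu_1\in\C.
\end{equation}
These preserve~\eqref{type}, since $D_p^{-1}UD_p$ is holomorphic and invertible at $p$. A
diagonal $U$ scales $c$. A unipotent $U$ fixes $c$ and adds $(\mu_0+\mu_1z^{-1})c$ to $a$.

{\it The space $\tM$ is smooth of dimension three.} Indeed, if $c_1\neq0$, then a gauge
transformation, unique up to sign, achieves $c_1=1$, $a_0=a_1=0$. If $c_0\neq0$, one achieves
$c_0=1$, $a_{-1}=a_0=0$ in the same way. On these two charts~\eqref{four} reduces to
\[
a_{-1}^2+c_0(P_{-1}+a_{-1}-b_{-1}c_0)=P_{-2}\qquad\text{and}\qquad
a_1^2+c_1(P_1-b_0c_1)=P_2.
\]
For every $t$ both surfaces are smooth, because $P_{-2}\neq0$ and $(P_1,P_2)\neq(0,0)$.

\subsection{The definition of ${\rm RH}^+$}\label{direct}

We use the following classical local result; see~\cite{BJL,Wa} and, for the
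parameters,~\cite{HS,Si}.

\medskip\noindent
{\bf Sectorial solutions.} {\it Let $\kappa\in\C$, and let the $2\times2$ matrix $R(\xi)$ be
holomorphic at $\xi=\infty$, with $R(\infty)$ zero on the diagonal. For each $n\in\Z$ the
equation $\xi\frac{dZ}{d\xi}=((\xi+\kappa)H+R)Z$ has a solution with
\[
Z=\big(I+Z^{(1)}\xi^{-1}+O(\xi^{-2})\big)e^{(\xi+\kappa\log\xi)H}\qquad\text{for}\quad
n\pi-1<\arg\xi<(n+1)\pi+1,
\]
where $Z^{(1)}$ is independent of $n$. If $R$ depends holomorphically on parameters, then so
do $Z$ and $Z^{(1)}$, and the estimate is locally uniform in the parameters.}
\medskip

Fix $(A,\tilde t)$ and $p$. Call a family $(Y_j)_{j\in\Z}$ of solutions $\C\to\SL$ of
$Y'+AY=0$ {\it canonical} if $G_j=D^{-1}Y_jF^{-1}$ has a limit in $\Omega_j$ that is
independent of $j$.

1.~{\it Existence.} By~\eqref{type}, the coefficients of the poles of $-A_p$ and $B$ are
nonzero, have trace zero and have the same determinant. So there is a constant $C\in\SL$
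with $-C^{-1}A_pC=B+Q$, where $Q$ is holomorphic at $p$ and $\tr Q=0$. The second condition
in~\eqref{type} says that $\tr(BQ)$ has no pole. This means that $Q_{21}(p)=0$ in the
ramified case and that $Q(p)$ has zero diagonal otherwise. In all cases $N^{-1}QN$ is
holomorphic at $\xi=\infty$ and its value there has zero diagonal; in the ramified case the
value is $Q_{11}(p)J$.

The substitution $Y=DCNZ$ gives $Z'=(\phi'H+N^{-1}QN)Z$. In the variable $\xi$ this is an
equation of the form above. We obtain solutions $Y_j$ with
\[
G_j=CN\big(I+Z^{(1)}\xi^{-1}+O(\xi^{-2})\big)N^{-1}\qquad\text{in }\Omega_j.
\]
The operator $X\mapsto\xi^{-1}NXN^{-1}$ has a limit at $p$, so the $G_j$ have a common limit.
The constant $\det Y_j=\det G_j$ equals $1$. Locally $C$ can be chosen holomorphically in
$(A,\tilde t)$. Then the $Y_j$ are holomorphic in $(A,\tilde t)$, and the $G_j$ are bounded
near $p$, locally uniformly in $(A,\tilde t)$.

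2.~{\it Uniqueness.} If $(Y_jT_j)$ is canonical too, then $FT_jF^{-1}$ has a limit in
$\Omega_j$, independent of $j$. Each of $e^{2\phi}$, $e^{-2\phi}$ grows exponentially in
$|\xi|$ along some line in $\Omega_j$. Hence $T_j$ is diagonal. Since $NT_jN^{-1}$ is bounded,
$T_j\in\Gamma_p$ and $FT_jF^{-1}=T_j$. So the canonical families are the $(Y_jT)$ with
$T\in\Gamma_p$, and each is determined by its limit.

3.~{\it The monodromy data.} By part~2, $Y_{j+m}(x+2\pi i)=Y_j(x)\gamma$. By the converse
of~\eqref{decay}, $Y_j=Y_{j+1}S_j$ with $S_j\in\cS_j$. Choose canonical families at both
points, put $Y=Y^0_0$, and define $L$ by $Y=Y^\infty_0L$. This gives a tuple $\rho\in\cT$,
with $Y=Y^p_jL^p_j$ and $Y(x+2\pi i)=Y(x)M$. As the choices vary, $\rho$ runs through one
$\Gamma$-orbit $[\rho]$, which is unchanged by~\eqref{gauge}. We put
${\rm RH}^+(A,\tilde t)=([\rho],\tilde t)$. The stability of $\rho$ is part of
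Theorem~\ref{main}.

\medskip\noindent
{\bf Observation.} These are the objects of~\cite{PT}. For ${\rm D_6}$ the
equations~\eqref{four} and the variety $\cT$ are literally the same, with
$\alpha=e^{\pi i\theta_0}$ and $\beta=e^{\pi i\theta_\infty}$. For ${\rm D_7}$, with
$\alpha=e^{\pi i\theta}$, the operator used there has the solutions $z^{H/2}Y$. This changes
the sign of both $\gamma_p$ and leaves $\cT$ as it is. Their lower triangular Stokes matrix at
$\infty$ is obtained by the base change $\gamma_\infty$. The multisums used there form
canonical families, and the chosen directions lie between $d_{-1}$ and $d_0$.

For ${\rm D_7}$, and for ${\rm D_6}$ with $\alpha\neq\beta^{\pm1}$, there are no reductions.
Then $\cR$ is the quotient of the affine variety $\cT$ by a free torus action, that is, the
cubic surface $\cR(\alpha)$ or $\cR(\alpha,\beta)$. In the other cases, the condition
$k\ge1$ for $(\epsilon_0,\epsilon_\infty)=(1,1)$, $(1,-1)$, $(-1,1)$, $(-1,-1)$ reads
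\[
\theta_0-\theta_\infty\ge2,\qquad\theta_0+\theta_\infty\ge2,\qquad
\theta_0+\theta_\infty\le0,\qquad\theta_0-\theta_\infty\le0.
\]
These are the inequalities that describe $\cR(\theta_0,\theta_\infty)$ in~\cite{PT}.

\section{The construction of a connection from its monodromy data}\label{inverse}

\subsection{The spaces $V_n$}

Fix $\tilde t$ and any $\rho\in\cT$. For $n=0,1$ let $V_n$ be the space of the rows
$f=(f_1,f_2)$ of entire functions of $x$ such that $f(x+2\pi i)=f(x)M$ and such that
\[
f\,(F_0L^0_j)^{-1}\ \text{ in }\Omega^0_j\qquad\text{and}\qquad
z^{-n}f\,(F_\infty L^\infty_j)^{-1}\ \text{ in }\Omega^\infty_j
\]
have finite limits, each independent of $j$. Let $f\wedge g$ be the determinant with rows
$f$, $g$, and let $W(f)=f\wedge f'$ be the Wronskian.

We say that a matrix $Y$ with rows $y_1$, $y_2$ {\it realizes} $\rho$ if
\[
zy_1\in V_1,\qquad y_2\in V_0,\qquad y_1\wedge y_2=1.
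\]
This restates Section~\ref{direct}: $A$ has the monodromy data $[\rho]$ if and only if some
solution of $Y'+AY=0$ realizes $\rho$. In that case $y_2'=-cy_1+ay_2$, and so
\begin{equation}\label{Wc}
W(y_2)=c.
\end{equation}

\begin{Lemma}\label{liouville}
Let $f\in V_n$ and $g\in V_{n'}$. Then $f\wedge g$ is a polynomial in $z$ of degree
$\le n+n'$ that vanishes at $z=0$, and $W(f)$ is a polynomial in $z$ of degree $\le2n+1$.
\end{Lemma}

\begin{proof}
Both functions are holomorphic on $\C^*$, since $\det M=1$. Write $f=uFL_j$ and $g=vFL_j$.
Then $f\wedge g=(u\wedge v)\det F$ and $W(f)=\big(u\wedge(u'+uB)\big)\det F$. By Cauchy's
estimate, for $d_{j-1}\le\im x\le d_j$ both $u$ and $u'$ are $O(1)$ at $0$ and $O(z^n)$ at
$\infty$. Moreover $B$ has a simple pole, $\det F_0=z$ and $\det F_\infty=1$. Now apply
Liouville's theorem.
\end{proof}

\begin{Proposition}\label{index}
$\dim V_n\ge2n+1$.
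\end{Proposition}

\begin{proof}
We first build a smooth matrix $\Phi$ with the required behaviour and then correct it.
Choose a smooth function $\chi$ on $\mathbb{R}$ with $\chi(s)=0$ for $s\le-\frac12$ and
$\chi(s)=1$ for $s\ge\frac12$. For each $p$ define a smooth invertible matrix on $\C$ by
\[
\Phi_p(x)=F(x)\big(I+\chi(\im x-d_j)(S_j-I)\big)L_j\qquad\text{for}\quad
d_{j-1}+1\le\im x\le d_j+1.
\]
By~\eqref{period}, $\Phi_p(x+2\pi i)=\Phi_p(x)M$. By~\eqref{decay},
$\Phi_p(FL_j)^{-1}\to I$ in $\Omega_j$, and
\[
\frac{\partial\Phi_p}{\partial\bar z}\,\Phi_p^{-1}
=\frac{i}{2\bar z}\,\frac{d\chi}{ds}(\im x-d_j)\,F(S_j-I)F^{-1}
\]
is rapidly decreasing at $p$. The matrix $\diag(z,1)\Phi_\infty\Phi_0^{-1}$ is a smooth map
$\C^*\to\SL(\C)$. Since $\SL(\C)$ is simply connected, there is a smooth map
$\Psi\colon\C^*\to\SL(\C)$ that agrees with it near $\infty$ and equals $I$ near $0$. Then
$\Phi=\Psi\Phi_0$ satisfies
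\[
\Phi(x+2\pi i)=\Phi(x)M,\qquad\Phi=\Phi_0\ \text{ near }0,\qquad
\Phi=\diag(z,1)\Phi_\infty\ \text{ near }\infty.
\]
The matrix $\Theta=(\partial_{\bar z}\Phi)\Phi^{-1}$ is a smooth function of $z\in\C^*$,
rapidly decreasing at both points.

For a continuous row $v$ of polynomial growth on the $z$-plane, put
\[
(Kv)(z)=\frac1\pi\iint_\C\frac{v(\zeta)\Theta(\zeta)}{\zeta-z}\,d^2\zeta,
\]
so that $\partial_{\bar z}Kv=-v\Theta$ as distributions. Let $\mathcal{B}$ be the Banach
space of the continuous rows on $\C$ that vanish at infinity. For a bounded, rapidly
decreasing $w$, the map $z\mapsto w(\zeta)/(\zeta-z)$ is continuous from $\mathbb{P}^1$ to
$L^1(\C)$, with value $0$ at $\infty$. Hence $Kv\in\mathcal{B}$, and $K$ is compact on
$\mathcal{B}$ by the Arzel\`a--Ascoli theorem. Further
$zKv=K(\zeta v)-\frac1\pi\iint v\Theta$ has a limit at~$\infty$.

Let $\mathcal{P}_n$ be the space of the rows $w=(w_1,w_2)$ of polynomials in $z$ with
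$\deg w_1<n$ and $\deg w_2\le n$. Its dimension is $2n+1$. The operator
\[
\mathcal{B}\oplus\mathcal{P}_n\to\mathcal{B},\qquad(u,w)\mapsto u-K(u+w),
\]
is a compact perturbation of the projection. So its index is $2n+1$, and its kernel has at
least this dimension. For $(u,w)$ in the kernel put $v=u+w$ and $f=v\Phi$. Then
$\partial_{\bar z}v+v\Theta=0$, so $f$ is holomorphic by Weyl's lemma. Near $0$ one has
$f\Phi_0^{-1}=v$, and near $\infty$ one has $z^{-n}f\Phi_\infty^{-1}=z^{-n}(zv_1,v_2)$. Both
expressions have limits, and thus $f\in V_n$. The map $(u,w)\mapsto f$ is injective because
$\mathcal{B}\cap\mathcal{P}_n=0$.
\end{proof}

\subsection{Reducible data and the vanishing of the Wronskian}

\begin{Lemma}\label{stable}
The tuple $\rho$ is stable if and only if $W(f)\neq0$ for every nonzero $f\in V_0$.
\end{Lemma}

\begin{proof}
The equation $W(f)=0$ means that $f=h\ell$, with $h$ an entire function and $\ell$ a constant
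row. We show first that {\it if $0\neq h\ell\in V_0$, then $\ell$ is a reduction}.

Write $\ell L_j^{-1}=(\lambda_1,\lambda_2)$. The row
$(\lambda_1he^{-\phi},\lambda_2he^{\phi})=f(FL_j)^{-1}N$ is bounded in $\Omega_j$ by a power
of $|\xi|$. Suppose that $\lambda_1\lambda_2\neq0$. Then
$\xi^{-n}h=O(e^{-|\re\xi|})$ for some integer $n$. Thus $\xi^{-n}h$ is bounded and
holomorphic on one of the half-planes $\pm\im\xi\ge1$, and decays exponentially along its
boundary. This is impossible, since a nonzero bounded holomorphic function $\psi$ on a closed
half-plane satisfies $\int\log|\psi|\frac{ds}{1+s^2}>-\infty$ along the
boundary~\cite[Chapter~II]{Ga}.

So each $\ell L_j^{-1}$ has exactly one nonzero entry. Since
$\ell L_j^{-1}=\ell L_{j+1}^{-1}S_j$ and $S_j$ has ones on the diagonal, this row is
independent of $j$. Finally $f(x+2\pi i)=f(x)M$ gives $\ell M\in\C\ell$, and
by~\eqref{period} the row is an eigenvector of $\gamma$.

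Now let $\ell$ be any reduction; thus we are in case ${\rm D_6}$. Write
\[
f=r\,z^{1/2}e^{\epsilon_0\phi_0+\epsilon_\infty\xi_\infty}\,\ell,
\]
with $r$ entire in $x$. The condition $f(x+2\pi i)=f(x)M$ says that $r$ is a function of
$z$. Further
\[
f(F_0L^0_j)^{-1}=r\,\ell,\qquad
f(F_\infty L^\infty_j)^{-1}=r\,z^{k(\ell)}e^{-\epsilon_0t/(2z)}\,\ell L^{-1}.
\]
So $f\in V_0$ if and only if $r$ is entire in $z$ and $rz^{k(\ell)}$ has a finite limit at
$\infty$. A nonzero $r$ of this kind exists precisely when $k(\ell)\le0$.
\end{proof}

\subsection{The isomorphism}

\begin{Theorem}\label{main}
For ${\rm D_6}$ with arbitrary $\theta_0,\theta_\infty\in\C$, and for ${\rm D_7}$ with
arbitrary $\theta\in\C$, the map ${\rm RH}^+\colon\tM\to\cR\times\tilde T$ is well defined
and is an analytic isomorphism.
\end{Theorem}

\begin{proof}
1.~{\it Stability and injectivity.} Let $(A,\tilde t)$ be given, with a solution $Y$ that
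realizes~$\rho$. Every row $g$ equals $(g\wedge y_2)y_1+(y_1\wedge g)y_2$. By
Lemma~\ref{liouville} this gives
\[
V_0=\C y_2,\qquad V_1\subset\C zy_1+\C y_2+\C zy_2.
\]
Since $W(y_2)=c\neq0$, the tuple $\rho$ is stable by Lemma~\ref{stable}. Moreover every
realization of $\rho$ has the form $UY$ with $U$ as in~\eqref{gauge}. So ${\rm RH}^+$ maps
injectively to $\cR\times\tilde T$.

2.~{\it A stable $\rho$ has a realization.} By Proposition~\ref{index} there is a nonzero
$f\in V_0$. By Lemmas~\ref{liouville} and~\ref{stable}, $W(f)$ is a nonzero polynomial of
degree $\le1$. Suppose that $g\in V_1$ and $g\wedge f=0$. Then $g=hf$ with $h$ meromorphic on
$\C^*$, and
\[
h^2\,W(f)=W(g)
\]
is a polynomial of degree $\le3$. As $W(f)$ has no multiple zero, $h$ has no pole in $\C^*$
and is $O(|z|^{-1/2})$ at $0$. At $\infty$ it is $O(|z|^{3/2})$. Hence $h\in\C+\C z$, and
these $g$ form a space of dimension $\le2$. But $\dim V_1\ge3$, so some $g\in V_1$ has
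$g\wedge f\neq0$. By Lemma~\ref{liouville} we can scale $g$ such that $g\wedge f=z$. The
matrix $Y$ with rows $z^{-1}g$ and $f$ realizes $\rho$.

3.~{\it Surjectivity.} For this $Y$, the matrix $A=-Y'Y^{-1}$ is holomorphic on $\C^*$ and
has trace zero. By~\eqref{Wc}, $c=W(f)\neq0$. The matrix $G=D^{-1}Y(FL_j)^{-1}$ has a limit
in $\SL$, so $G'\to0$ for $d_{j-1}\le\im x\le d_j$, by Cauchy's estimate. Therefore
\[
-A_p=G\,(B+G^{-1}G')\,G^{-1}=G\,(B+o(1))\,G^{-1}.
\]
Thus $A_p$ has at most a simple pole. The meromorphic function $\det A_p-\det B$ is
$o(\|B\|)$ and so has no pole at $p$. This is~\eqref{type}, and
${\rm RH}^+(A,\tilde t)=([\rho],\tilde t)$.

4.~{\it Analyticity.} The map ${\rm RH}^+$ is holomorphic, since the canonical families are
locally holomorphic in $(A,\tilde t)$. A holomorphic bijection between complex manifolds of
the same dimension is biholomorphic.
\end{proof}

\noindent
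{\bf Comment.} The theorem is due to van der Put and Top~\cite{PT}, who build on~\cite{PS}.
The normalizations, the two charts of $\tM$ and the four inequalities are theirs. Inaba and
Saito~\cite{IS} treat unramified singularities on any curve, for generic exponents. Guest and
Hertling~\cite{GH} study one ${\rm D_6}$ equation in depth by means of vector bundles. For the
Painlev\'e property of ${\rm PIII}$ there are also proofs by a Riemann--Hilbert problem on a
contour~\cite{FMZ} and by direct estimates~\cite{HL}. The proof for ${\rm PII}$ in~\cite{BIK}
uses the Birkhoff--Grothendieck theorem with a parameter.

Several devices used here are old. Smoothing the Stokes jumps and solving a
$\bar\partial$-equation follows Malgrange~\cite{Ma} and Boalch~\cite{Bo}. The index count is
the usual analytic proof of Riemann's inequality, with the integral operator of~\cite{Ve}.
Counting apparent singularities by a Wronskian goes back to Riemann. The use of Liouville's
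theorem for uniqueness, and for the deformation equation below, is as in~\cite{JMU}. The
simplification lies in solving once, globally, for single rows. The Wronskian then does the
work of the splitting type and of the classification of the reducible modules.

\section{Isomonodromy and the Okamoto--Painlev\'e space}\label{iso}

By Theorem~\ref{main}, the fibres of $\tM\to\cR$ are the leaves of a foliation, and each leaf
maps isomorphically to $\tilde T$. We compute the holomorphic map
$q=-c_0/c_1\colon\tM\to\mathbb{P}^1$ along a leaf.

1.~{\it The deformation equation.} Represent the leaf locally by a holomorphic family
$A(\tilde t)$. By Section~\ref{direct} and Lemma~\ref{Rsmooth}, there is a holomorphic family
of solutions $Y$ that realize a constant $\rho$. Then $X=-(\dot Y+Y')Y^{-1}$ is holomorphic
on $\C^*$ and has trace zero.

Write $Y=DGFL_j$. The matrices $G^{\pm1}$ are bounded near $p$, locally uniformly in
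$\tilde t$. By Cauchy's estimate, $G'$ and $\dot G$ are bounded for $d_{j-1}\le\im x\le d_j$.
The table shows that $(\dot F+F')F^{-1}$ is constant for $p=0$ and differs from $\nu B$ by a
constant for $p=\infty$. So $D_0^{-1}XD_0$ is bounded at $0$ and $X-\nu A$ is bounded at
$\infty$. Hence
\[
X_{21}=\nu c_1z,\qquad X_{11}=\nu a_1z+s,\qquad X_{12}=\nu b_1z+s_0+s_1z^{-1},
\]
with $s$, $s_0$, $s_1$ independent of $z$. The compatibility condition is
$\dot A+A'=X'+[A,X]$. Two of its entries are
\begin{align}
\dot c+c'&=\nu c_1z(1-2a)+2cX_{11},\label{e21}\\
\dot a+a'&=\nu a_1z+\nu c_1zb-cX_{12}.\label{e11}
\end{align}

2.~{\it No leaf lies in $q=0$ or in $q=\infty$.} If $c_0\equiv0$, then the constant term
of~\eqref{e21} gives $a_{-1}=0$. This contradicts~\eqref{four}, since $P_{-2}\neq0$. If
$c_1\equiv0$, then the coefficient of $z$ in~\eqref{e21} gives $a_1\equiv0$, and that
in~\eqref{e11} gives $b_1=0$. This contradicts~\eqref{four}, since $(P_1,P_2)\neq(0,0)$.

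3.~{\it The Painlev\'e equation.} A point of $\tM$ with $q\neq0,\infty$ has a unique
representative in which $c=z-q$ and $a$ is independent of $z$. Then~\eqref{four} says that
$bc-P$ is constant, that is,
\[
b=\frac{P(z)-P(q)}{z-q}.
\]
So this open part of $\tM$ is $\tilde T\times\C^*\times\C$, with coordinates $\tilde t$, $q$,
$a$. Putting $z=q$ in~\eqref{e21} and~\eqref{e11} gives
\begin{equation}\label{system}
\dot q=q\,(2\nu a+1-\nu),\qquad\dot a=\nu q\,\frac{\partial P}{\partial z}(q).
\end{equation}
This system is equivalent to
$\big(t\frac{d}{dt}\big)^2\log q=2\nu^2q\frac{\partial P}{\partial z}(q)$. Written out, these
are the equations ${\rm PIII(D_6)}$ and ${\rm PIII(D_7)}$ in the normalization of~\cite{PT}:
\begin{align}
q_{tt}&=\frac{q_t^2}{q}-\frac{q_t}{t}-\frac{4(\theta_0-1)}{t}
+\frac{4\theta_\infty q^2}{t}+4q^3-\frac4q,\label{D6}\\
q_{tt}&=\frac{q_t^2}{q}-\frac{q_t}{t}-\frac{\theta}{t}+\frac{2q^2}{t^2}-\frac1q.\label{D7}
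\end{align}

We use the term {\it Okamoto--Painlev\'e space} as in~\cite{PT4,PT}, after~\cite{Ok}. It is a
fibration over $\tilde T$ with a transversal foliation, containing the foliated phase space of
the equation as an open subset, such that every leaf meets the phase space and maps
isomorphically to $\tilde T$. These properties determine the space, because the identity of
the phase space extends along the leaves.

\begin{Theorem}\label{okamoto}
For all parameters, every local solution of~\eqref{D6} or~\eqref{D7} extends to a meromorphic
function on $\tilde T$, and these functions correspond bijectively to the points of $\cR$. The
fibration $\tM\to\tilde T$, foliated by the fibres of $\tM\to\cR$, is the Okamoto--Painlev\'e
space of the equation. Its fibres, the spaces of initial values, are analytically isomorphic
to $\cR$.
\end{Theorem}

\begin{proof}
By part~3, the open set $q\neq0,\infty$ of $\tM$ is the phase space. By part~2 every leaf
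meets it. So on each leaf $q$ is a meromorphic function of $\tilde t\in\tilde T$, and it
satisfies the equation. Exactly one leaf passes through each point $(\tilde t,q,a)$. By
uniqueness for~\eqref{system}, this leaf continues the local solution with these initial
values. The remaining statements follow from Theorem~\ref{main}.
\end{proof}

\end{document}
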